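# A short proof of symplecto-rigidity on the four-torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gogolev and Rodriguez Hertz proved that a symplectomorphism of $\mathbb T^4$ that is $C^1$-close to a hyperbolic automorphism preserves no nonzero continuous exact 2-form. We give a one-page proof with no case distinctions. From dynamics it uses only topological transitivity and continuity of the hyperbolic splitting. The same proof extends the theorem to all dimensions, provided no three eigenvalues of the automorphism have the same modulus.

## 1. Introduction

A symplectomorphism $f$ of a closed manifold $(M,\omega)$ is *symplecto-rigid* if every continuous exact $f$-invariant 2-form is zero. Equivalently, $\omega$ is the only continuous invariant symplectic form in its cohomology class. We understand exactness in the weakest sense, that of distributions.

**Theorem 1.** *Let $L$ be a hyperbolic automorphism of $\mathbb T^4$ preserving a symplectic form $\omega$. Every $C^1$ symplectomorphism of $(\mathbb T^4,\omega)$ sufficiently $C^1$-close to $L$ is symplecto-rigid.*

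**Previous work.** Fang [F] proved that hyperbolic automorphisms of nilmanifolds preserve no nonzero exact 2-form. Gogolev and Rodriguez Hertz [GRH] conjectured that every Anosov symplectomorphism is symplecto-rigid, and proved this for a residual set. For smooth $f$, Theorem 1 is their Theorem 1.2 (Hölder forms) together with their Addendum 1.3 (continuous forms).

Theirs is the only earlier proof I know of. It associates with an invariant exact form a field of nilpotent $2\times2$ matrices, and then separates cases according to the spectrum of $L$. Much of the work goes into showing that a nonzero invariant exact form vanishes nowhere.

- For Hölder forms this uses a bunching estimate.
- For continuous forms it uses Oseledets' theorem, the Kalinin–Sadovskaya theorem on measurable invariant subbundles [KS], and the measurable Livšic theorem.

The proof ends by integrating over a rational torus transverse to the kernel of the form.

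**What is new.** The zeros of the form need not be studied at all. A nonzero nilpotent $2\times2$ matrix has a sign, which is preserved by orientation-preserving conjugation. By transitivity only one sign occurs, so nothing cancels when the matrix field is averaged. But an exact form has average zero.

Section 2 is the complete proof of Theorem 1. Its Step 1 is the nilpotency argument of [GRH], reproved here. Steps 2 and 3 replace the rest of their proof, and Fang's theorem is not needed.

The later sections are supplements. Section 3 extends Theorem 1 to higher dimensions and to $L^2$ forms. Section 4 shortens two arguments used in the smooth-conjugacy applications of [GRH]. The general conjecture is not settled here.

## 2. Proof of Theorem 1

We use two textbook facts about diffeomorphisms $f$ that are $C^1$-close to $L$ (see [KH]).

- The map $f$ is Anosov. Its splitting $E^s\oplus E^u$ is continuous and tends uniformly to that of $L$ as $f\to L$.
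- The map $f$ is topologically conjugate to $L$. In particular, $f$ and $f^2$ are topologically transitive.

For a continuous exact 2-form $\eta$, constant vectors $v,w$, and $t\in\mathbb R$, we have
$$
\int_{\mathbb T^4}\eta_x(v,w)\,dx=0,\qquad \int_{\mathbb T^4}(\omega+t\eta)^2=\int_{\mathbb T^4}\omega^2. \tag{1}
$$
For smooth $\eta$ this is Stokes' theorem, and the general case follows by mollification.

We may assume that $\omega$ has constant coefficients. Indeed, its average $\bar\omega$ over translations is constant, $L$-invariant and cohomologous to $\omega$. It is symplectic because $\int\bar\omega^2=\int\omega^2\ne0$. The constant case, applied to $f=L$ and $\eta=\omega-\bar\omega$, then gives $\omega=\bar\omega$.

**Setup.** Let $\eta$ be a continuous exact $f$-invariant 2-form. By invariance and contraction, both $\omega$ and $\eta$ vanish on $E^s\times E^s$ and on $E^u\times E^u$. In particular, $\omega$ pairs $E^s$ with $E^u$ nondegenerately.

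Fix bases $\bar e_1,\bar e_2$ and $\bar u_1,\bar u_2$ of the stable and unstable spaces of $L$ with $\omega(\bar e_i,\bar u_j)=\delta_{ij}$. Project $\bar e_1,\bar e_2$ orthogonally to a frame $e_1,e_2$ of $E^s$. Let $u_1,u_2$ be the frame of $E^u$ with $\omega(e_i,u_j)=\delta_{ij}$. In the frame $(e_1,e_2,u_1,u_2)$, the matrix of $\eta$ is
$$
\begin{pmatrix}0&N\\-N^T&0\end{pmatrix},\qquad\text{where}\qquad N=\big(\eta(e_i,u_j)\big)=\begin{pmatrix}a&b\\c&d\end{pmatrix}.
$$
We must show that $N=0$. Put $|N|^2=a^2+b^2+c^2+d^2$. As $f\to L$, the frame $(e_i,u_j)$ tends uniformly to $(\bar e_i,\bar u_j)$. So, for $f$ in a neighborhood of $L$ that does not depend on $\eta$, bilinearity gives
$$
\big|N_{ij}(x)-\eta_x(\bar e_i,\bar u_j)\big|\le\tfrac14|N(x)|\qquad\text{for all }x,i,j. \tag{2}
$$

**Step 1: $N$ is nilpotent.** Write $Df\,e_i=\sum_kP_{ik}\,e_k\circ f$ and $Df\,u_j=\sum_lQ_{jl}\,u_l\circ f$. Invariance of $\omega$ gives $PQ^T=I$. Invariance of $\eta$ then gives
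$$
N(x)=P(x)\,N(fx)\,P(x)^{-1}. \tag{3}
$$
Thus, for each $t$, the continuous function $\det(I+tN)$ is $f$-invariant, and hence constant. Since
$$
(\omega+t\eta)^2=\det(I+tN)\,\omega^2,
$$
the constant is $1$ by (1). So $d=-a$ and $a^2=-bc$, and therefore
$$
|N|^2=2a^2+b^2+c^2=(b-c)^2. \tag{4}
$$

**Step 2: $b-c$ does not change sign.** Identity (4) holds for every nilpotent $2\times 2$ matrix, so $b-c\neq0$ for every nonzero one. The group of matrices with positive determinant is connected. Hence conjugating a nilpotent matrix by an element of this group preserves the sign of $b-c$.

By (3), $N(x)$ and $N(f^2x)$ are conjugate by $P(x)P(fx)$. This matrix has positive determinant, because $\det P$ has constant sign on $\mathbb T^4$. So the disjoint open sets $\{b>c\}$ and $\{b<c\}$ are $f^2$-invariant. By transitivity, one of them is empty.

**Step 3: integrate.** By (1) and (2), each entry of $N$ satisfies $|\int N_{ij}\,dx|\le\frac14\int|N|\,dx$. By (4) and Step 2,
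$$
\int|N|\,dx=\Big|\int(b-c)\,dx\Big|\le\frac12\int|N|\,dx .
$$
Hence $N=0$, and so $\eta=0$. ∎

## 3. Two extensions

The spectral hypothesis of the next theorem holds automatically when $n=2$.

**Theorem 2.** *Let $L$ be a hyperbolic automorphism of $\mathbb T^{2n}$ preserving a symplectic form $\omega$. Suppose that no three eigenvalues of $L$, counted with multiplicity, have the same modulus. Then every $C^1$ symplectomorphism sufficiently $C^1$-close to $L$ is symplecto-rigid.*

*Proof.* Formula (1) holds with $n$-th powers in place of squares. As before, we may take $\omega$ constant.

Split the stable and unstable spaces of $L$ as $\bigoplus E_k$ and $\bigoplus F_k$, according to the distinct moduli $\rho_k<1$ and $\rho_k^{-1}$ of the eigenvalues. Each summand has dimension at most two. This splitting is dominated, so it persists for $f$ near $L$ and depends continuously on $f$ [BDV, Appendix B].

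Given $\delta>0$, take $f$ close enough to $L$. Then any continuous invariant 2-form $\xi$ satisfies, for unit vectors $v\in E_j$ and $w\in F_k$,
$$
|\xi(v,w)|=|\xi(Df^mv,Df^mw)|\le C(\rho_j/\rho_k)^m e^{\delta|m|}\qquad(m\in\mathbb Z).
$$
For small $\delta$, it follows that $\xi$ vanishes on $E_j\times F_k$ whenever $j\ne k$.

Choose the frames of Section 2 separately in each pair $E_k,F_k$. Then $N$ and $P$ are block diagonal. Shrink the neighborhood so that (2) holds with $\frac1{2n}$ in place of $\frac14$.

Step 1, with $(\omega+t\eta)^n=\det(I+tN)\,\omega^n$, shows that $N$ is nilpotent. Its $1\times1$ blocks therefore vanish. Steps 2 and 3 apply to each $2\times2$ block $N_k$ and give $\int|N_k|\le\frac1n\int|N|$. There are at most $n/2$ such blocks, so $\int|N|\le\frac12\int|N|$. Hence $N=0$. ∎

**Square-integrable forms.** *If $f$ in Theorem 1 is $C^2$, then every invariant exact 2-form with $L^2$ coefficients vanishes almost everywhere.*

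Three changes to Section 2 suffice. First, (1) still holds, because mollifications converge in $L^2$. Second, Poincaré recurrence gives $\liminf_{m\to\pm\infty}|\eta_{f^mx}|<\infty$ for almost every $x$, so $\eta$ still vanishes on $E^s\times E^s$ and on $E^u\times E^u$. Third, in Steps 1 and 2 replace transitivity by ergodicity, which holds for the volume-preserving $C^2$ Anosov diffeomorphisms $f$ and $f^2$.

## 4. Two shortcuts in the applications

The smooth-conjugacy results of [GRH] rest on two further arguments. Both can be shortened. Neither is used above.

### The bootstrap

The mechanism below is Hamenstädt's [H], as presented in [GRH] through the Kanai connection. We obtain the parallel fields directly as Hamiltonian fields of first integrals, as in the classical theory of Lagrangian foliations [W].

We use Journé's lemma [J]: a function that is uniformly $C^{k+\varepsilon}$ along two transverse continuous foliations with uniformly smooth leaves is $C^{k+\varepsilon}$. Here $0<\varepsilon<1$.

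**Proposition 3.** *Let $h$ be a $C^1$ symplectomorphism carrying one pair of transverse Lagrangian foliations to another. Suppose that all four foliations have uniformly smooth leaves and $C^{1+\varepsilon}$ tangent bundles. Then $h$ is locally $C^{2+\varepsilon}$.*

*Proof.* Work in charts. Let $g$ be a $C^1$ function that is constant on the local leaves of one of the foliations. Let $V$ be a $C^{1+\varepsilon}$ vector field tangent to the leaves, with flow $\phi_t$.

From $g\circ\phi_t=g$ we get $dg_{\phi_tx}=dg_x(D_x\phi_t)^{-1}$. By the variational equation, the row vector $dg$ is differentiable along $V$, and
$$
V(dg)=-dg\cdot DV.
$$
Let $V$ run through a frame of the leaves. The right side is continuous, so $dg$ is $C^1$ along leaves. The right side is then $C^\varepsilon$ along leaves, so $dg$ is $C^{1+\varepsilon}$ along leaves. The same holds for the Hamiltonian field $X_g$, which is tangent to the leaves because they are Lagrangian.

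By Frobenius' theorem, each target foliation has $C^1$ local first integrals $g_1,\dots,g_n$ with independent differentials, where $n$ is the leaf dimension. The fields $X_{g_i\circ h}$ frame the corresponding source foliation, and
$$
Dh\,X_{g_i\circ h}=X_{g_i}\circ h.
$$
This identity shows first that $h$ is $C^2$ along leaves, and then that it is $C^{2+\varepsilon}$ along leaves. All bounds are locally uniform, so Journé's lemma applies. ∎

A $C^1$ conjugacy homotopic to the identity between symplecto-rigid maps preserves $\omega$, since $h^*\omega-\omega$ is invariant and exact. Proposition 3, applied to the stable and unstable foliations, therefore gives [GRH, Theorem 1.6].

It also applies to a $C^1$ time-preserving conjugacy $h$ between contact Anosov flows with $C^{1+\varepsilon}$ splittings. In flow boxes the normalized contact forms are $dt+\lambda_i$, and $h(x,t)=(\bar h(x),t+\tau(x))$. Since $h$ matches these forms, $d\tau=\lambda_1-\bar h^*\lambda_2$. Thus $\bar h^*d\lambda_2=d\lambda_1$. By Proposition 3, $\bar h$ is $C^{2+\varepsilon}$, and hence so is $\tau$.

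### De la Llave's example

Let $A,B\in SL(2,\mathbb Z)$ be hyperbolic, and let $\omega_0=dx_1\wedge dx_2+dy_1\wedge dy_2$. For a $C^1$ map $\varphi:\mathbb T^2\to\mathbb R^2$, put $L_\varphi(x,y)=(Ax,By+\varphi(x))$.

**Proposition 4.** *If $L_\varphi$ preserves a continuous 2-form $\omega_1$ with $\omega_1-\omega_0$ exact, then $L_\varphi$ is conjugate to $L_0$ by a $C^1$ diffeomorphism homotopic to the identity.*

*Proof.* We have $L_\varphi(x,y+v)=L_\varphi(x,y)+(0,Bv)$. So averaging $\omega_1$ over translations in $y$ preserves the hypotheses. Averaging a primitive as well, we may assume that
$$
\omega_1=\omega_0+d(\beta+\Psi_2\,dy_1-\Psi_1\,dy_2),
$$
where the 1-form $\beta$ and the pair $\Psi=(\Psi_1,\Psi_2)$ are distributions on the $x$-torus. The mixed coefficients of $\omega_1$ are continuous, so $\Psi$ is $C^1$. Moreover,
$$
\omega_1\big((u,w),(0,v)\big)=\det(w-D\Psi\,u,\;v).
$$
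Invariance of $\omega_1$, evaluated on $(u,0)$ and $(0,v)$, now gives
$$
\det\big(D(\varphi-\Psi\circ A+B\Psi)\,u,\;Bv\big)=0\qquad\text{for all }u,v.
$$
So $\varphi-\Psi\circ A+B\Psi$ is constant. Since $I-B$ is invertible, adding a suitable constant to $\Psi$ makes it zero. Then $S(x,y)=(x,y+\Psi(x))$ satisfies $S\circ L_0=L_\varphi\circ S$. ∎

The proof of [GRH, Theorem 1.10] begins with Gogolev's reduction to a map $L_\varphi$ [G, Theorem C], and ends by bootstrapping a $C^1$ conjugacy with $L_0$. Proposition 4 replaces everything in between. It needs neither pinching nor nondegeneracy of $\omega_1$.
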